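\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\title{The sharp radius in Marshall's mapping problem on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be analytic on the unit disk, with $f(0)=0$. We show that if the
part of the Riemann surface of $f$ above $\{|w|<M\}$ has area smaller than
$\pi M^2$, then $|f(z)|<M$ for $|z|\leq r_0=0.090776\ldots$, where $r_0$
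solves $r\exp\big(2\frac{1+r}{1-r}\big)=1$. This radius is best possible,
so it is the sharp constant in a conjecture of Marshall that was proved by
Poggi-Corradini. The previous lower bound, due to Solynin, was
$0.03949\ldots$. We also give sharp versions in which only one circle of the
image is controlled, or in which $f$ may have multiple poles, and we find
the leading term in the dependence of the radius on the missing area.
\end{abstract}

\maketitle

\baselineskip=18pt

\section{Introduction}\label{sec:intro}
Throughout, $f$ is a non-constant function on the unit disk $\D$ that
vanishes at the origin, and it is analytic unless we say otherwise. Let
$n(w)$ be the number of roots of $f(z)=w$ in $\D$, with multiplicity. For
$M>0$ put $D(0,M)=\{|w|<M\}$, $\Omega(M)=f^{-1}(D(0,M))$, and
\[
A(M)=\int_{\Omega(M)}|f'(z)|^2\,dA(z)=\int_{D(0,M)}n(w)\,dA(w).
\]
The function
\[
F(z)=z\exp\left(2\,\frac{1+z}{1-z}\right)
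\]
increases from $0$ to $\infty$ on $[0,1)$. Let $r_0=0.090776\ldots$ be the
point of this interval where $F(r_0)=1$.

\begin{theorem}\label{thm:main}
If $A(M)<\pi M^2$, then
\begin{equation}\label{eq:growth}
|f(z)|<M\,F(|z|)\qquad\mbox{for $0<|z|<1$}.
\end{equation}
In particular $f(r_0\overline{\D})\subset D(0,M)$. The bound
\eqref{eq:growth} cannot be lowered at any point, and $r_0$ cannot be
replaced by a larger number.
\end{theorem}

The existence of some universal radius with this property was conjectured by
Marshall \cite[p.~135]{marshall}, and Poggi-Corradini \cite{pc} proved it by
estimating moduli of path families. Solynin \cite{solynin} then obtained the
radius $0.03949\ldots$. His value is sharp for a larger class, consisting of
functions that omit two points of a certain two-sheeted surface, but not for
Marshall's problem; see also the account in \cite{finch}. We know of no
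later improvement. Marshall's question came from his proof of the
Chang--Marshall inequality, whose own best constant was recently found, by a
different method, by Frank and Ivanisvili \cite{fi}.

For comparison, a one-to-one $f$ with $A(M)<\pi M^2$ omits a point of
$D(0,M)$. The Koebe theorems then give $|f(z)|\leq 4M|z|/(1-|z|)^2$, and
hence the radius $3-2\sqrt2=0.1715\ldots$. So the best radius is not
governed by conformal maps.

Theorem \ref{thm:main} can also be read as a covering theorem.

\begin{corollary}\label{cor:cover}
We have $A(M)\geq\pi M^2$ as soon as
\[
M\leq\max_{|z|=r_0}|f(z)|\qquad\mbox{or}\qquad M\leq e^{-2}|f'(0)|.
\]
Neither $r_0$ nor $e^{-2}$ can be increased.
\end{corollary}
\begin{proof}[Proof of Corollary \ref{cor:cover}]
If $A(M)<\pi M^2$, then $A(R)\leq A(M)<\pi R^2$ for some $R<M$. Theorem
\ref{thm:main} gives $|f|<R$ on $\{|z|=r_0\}$ and
$|f'(0)|\leq RF'(0)=e^2R$, so both conditions fail. For sharpness use the
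functions $F(tz)$, $t\uparrow1$, which are shown in Section \ref{sec:main}
to have $A(1)<\pi$.
\end{proof}

The functions $f(z)=cz$ with $c$ large show that no radius exists under the
bare assumption $A(M)=\pi M^2$. The next statement describes what survives in
this borderline case and identifies the extremal functions. A {\sf rotation}
of $g$ is a function $\alpha g(\omega z)$ with $|\alpha|=|\omega|=1$.

\begin{corollary}\label{cor:extremal}
Suppose that $A(M)\leq\pi M^2$ and that $\Omega(M)$ is not relatively
compact in $\D$. Then $|f(z)|\leq MF(|z|)$ on $\D$, with equality at some
$z\neq0$ if and only if $f$ is a rotation of $MF$.
\end{corollary}

The proof of Theorem \ref{thm:main} uses only one circle of the image. Let
\[
p(R)=\frac1{2\pi}\int_0^{2\pi}n(Re^{i\theta})\,d\theta,
\qquad\mbox{so that}\qquad A(M)=2\pi\int_0^Mp(R)\,R\,dR.
\]
Thus $A(M)<\pi M^2$ forces $p(R)<1$ for some $R<M$. We can solve the
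resulting extremal problem for every value of $p(R)$ below the order of
vanishing of $f$ at the origin. For $\tau>0$ put
\[
F_\tau(z)=z\exp\left(2\tau\,\frac{1+z}{1-z}\right).
\]

\begin{theorem}\label{thm:circle}
Let $f$ vanish to order at least $\ell\geq1$ at the origin, let
$0<\beta<\pi$, and put $\tau=\sin^2(\beta/2)$. If
\[
p(R)\leq\ell\,\frac{\beta+\sin\beta}{\pi}
\]
for one radius $R>0$, then $|f(z)|\leq R\,F_\tau(|z|)^\ell$ on $\D$. The
rotations of $RF_\tau^\ell$ satisfy the hypothesis, and they are the only
functions for which equality holds at some $z\neq0$.
\end{theorem}

It was observed in \cite{pc}, with the example $z/(\epsilon+2z)$, that there
is no universal radius for meromorphic functions. It turns out that only
simple poles are to blame. For an integer $k\geq2$ let
\[
G_k(z)=z\left(\frac{(k+1)-(k-1)z}{(k-1)-(k+1)z}\right)^k,
\]
and let $r_k$ be the root of $G_k(r)=1$ in $(0,\frac{k-1}{k+1})$.

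\begin{theorem}\label{thm:poles}
Let $f$ be meromorphic on $\D$, with $f(0)=0$ and with all poles of
multiplicity at least $k\geq2$. If $A(M)<\pi M^2$, then
\[
|f(z)|<M\,G_k(|z|)\qquad\mbox{for $0<|z|<\frac{k-1}{k+1}$}.
\]
In particular $f(r_k\overline{\D})\subset D(0,M)$. The radius $r_k$ is best
possible, $r_2=7-4\sqrt3=0.0717\ldots$, and $r_k\uparrow r_0$ as
$k\to\infty$.
\end{theorem}

Returning to analytic functions, we may ask how much is gained when a
definite fraction of the area is missing. For $0<\epsilon<1$, let
$r(\epsilon)$ be the largest $r$ such that $A(M)\leq(1-\epsilon)\pi M^2$
always implies $f(r\D)\subset D(0,M)$. Put
\[
J(\delta)=\log\frac1{1-\delta}-\delta-\frac{\delta^2}2
=\sum_{j\geq3}\frac{\delta^j}j,\qquad0<\delta<1.
\]

\begin{theorem}\label{thm:deficit}
If $A(M)\leq(1-\epsilon)\pi M^2$ and $J(\delta)=\epsilon$, then
$|f(z)|\leq MF_{1-\delta}(|z|)$ on $\D$. Moreover, as $\epsilon\to0$,
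\begin{equation}\label{eq:asymp}
r(\epsilon)=r_0+2r_0\,\frac{1-r_0}{1+r_0}\,(3\epsilon)^{1/3}
+O(\epsilon^{2/3}).
\end{equation}
\end{theorem}

All of these results come from one identity, Lemma \ref{lem:identity}, which
writes $p(R)$ as a sum of non-negative boundary integrals. It is a level-set
form of Carleson's formula for the Dirichlet integral \cite{carleson}, with
poles allowed. Its use here is to show that $p(1)<1$ forces the Nevanlinna
characteristic of an analytic $f$ to be at most $2$.

\begin{remark}
Poggi-Corradini and Rajala \cite{pcr} showed that a universal radius also
exists for $K$-quasiregular maps, in all dimensions. In the plane its best
value can now be given. Let $\mu(r)$ be the modulus of the Gr\"otzsch ring
$\D\setminus[0,r]$, a decreasing function of $r$. A $K$-quasiregular map
$\D\to\C$ fixing $0$ has the form $f\circ\phi$, where $f$ is analytic and
$\phi$ is a $K$-quasiconformal homeomorphism of $\D$ fixing $0$. It has the
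same counting function as $f$. By the Hersch--Pfluger theorem,
$\mu(|\phi(z)|)\geq\mu(|z|)/K$, and for each $z\neq0$ equality holds for
some $\phi$; see \cite[Chapter II, \S3]{lv}. So Theorem \ref{thm:main}
yields the radius $\mu^{-1}(K\mu(r_0))$, and the maps $F(t\phi)$ show that
it is sharp.
\end{remark}

\begin{question}
What is $r(\epsilon)$ for a fixed $\epsilon\in(0,1)$?
\end{question}
We have not determined this. Theorem \ref{thm:deficit} gives a lower bound
for every $\epsilon$, but we prove it sharp only asymptotically, as
$\epsilon\to0$.

\section{A proof of Theorem \ref{thm:main}}\label{sec:main}
Let $m$ be normalized arc length on $\T=\partial\D$, let
$P_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$ be the Poisson kernel, and for real
functions on $\T$ consider the {\sf Douglas form}
\[
\cE(\psi,\chi)=\int_\T\int_\T
\frac{(\psi(\zeta)-\psi(\xi))(\chi(\zeta)-\chi(\xi))}{|\zeta-\xi|^2}
\,dm(\xi)\,dm(\zeta).
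\]
We need the following standard fact. Let $U$ be harmonic on $\D$ and $C^1$
on $\overline{\D}$, and let $\psi$ be a bounded Borel function on $\T$. Then
\begin{equation}\label{eq:douglas}
\int_\T\psi\,\partial_rU\,dm=\cE(\psi,U),
\end{equation}
provided that $\psi$ is Lipschitz or that the integrand of $\cE(\psi,U)$ is
non-negative. Indeed, for $0<t<1$ the Poisson formula gives
\[
\frac{U(\zeta)-U(t\zeta)}{1-t}=\frac{1+t}{t}\int_\T
\frac{U(\zeta)-U(\xi)}{|\zeta-\xi|^2+(1-t)^2/t}\,dm(\xi).
\]
Multiply by $\psi(\zeta)$, integrate, and symmetrize in $\zeta$ and $\xi$.
Then let $t\uparrow1$, using dominated convergence in the first case and
monotone convergence in the second.

\begin{lemma}\label{lem:identity}
Let $f$ be meromorphic near $\overline{\D}$, without zeros or poles on $\T$.
List its zeros $a_i$ and its poles $b_j$ in $\D$ with multiplicity. Let
$R>0$ be such that $|f|\not\equiv R$ on $\T$, and put $h=\log|f|$ on $\T$,
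$E=\{\zeta\in\T:|f(\zeta)|>R\}$, $E^c=\T\setminus E$. Then
\begin{equation}\label{eq:identity}
\begin{split}
p(R)={}&\sum_i\int_EP_{a_i}\,dm+\sum_j\int_{E^c}P_{b_j}\,dm\\
&+2\int_{E^c}\int_E\frac{h(\xi)-h(\zeta)}{|\xi-\zeta|^2}
\,dm(\xi)\,dm(\zeta).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The function $|f|-R$ is real-analytic on $\T$, so it has finitely many zeros
there, each of finite order. Let $N$ be the number of poles. For all but
finitely many $\omega\in\T$, the argument principle gives
\[
n(R\omega)=N+\int_\T\frac{\zeta f'(\zeta)}{f(\zeta)-R\omega}\,dm(\zeta).
\]
We integrate this in $\omega$. Fubini's theorem applies, because
\[
\int_\T\frac{dm(\omega)}{|f(\zeta)-R\omega|}
\leq C_R\left(1+\log^+\frac1{\big||f(\zeta)|-R\big|}\right)
\]
and the right side is integrable in $\zeta$. Since
$\int_\T(w-R\omega)^{-1}dm(\omega)$ equals $1/w$ for $|w|>R$ and $0$ for
$|w|<R$, we obtain the classical formula
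\begin{equation}\label{eq:cartan}
p(R)=N+\int_E\rea\frac{\zeta f'(\zeta)}{f(\zeta)}\,dm(\zeta),
\end{equation}
a differentiated form of Cartan's identity. Next, by the Poisson--Jensen
formula,
\begin{equation}\label{eq:pj}
\log|f(z)|=U(z)+\sum_i\log\left|\frac{z-a_i}{1-\bar a_iz}\right|
-\sum_j\log\left|\frac{z-b_j}{1-\bar b_jz}\right|,
\end{equation}
where $U$ is harmonic near $\overline{\D}$ and equals $h$ on $\T$. Taking
radial derivatives on $\T$,
\[
\rea\frac{\zeta f'(\zeta)}{f(\zeta)}
=\partial_rU(\zeta)+\sum_iP_{a_i}(\zeta)-\sum_jP_{b_j}(\zeta).
\]
Insert this in \eqref{eq:cartan}, together with
$N=\sum_j\int_\T P_{b_j}\,dm$. It remains to evaluate
$\int_E\partial_rU\,dm$. Since $1_E$ is a non-decreasing function of $h$,
formula \eqref{eq:douglas} shows that it equals $\cE(1_E,h)$, which is the
last term of \eqref{eq:identity}.
\end{proof}

For analytic $f$, the {\sf Nevanlinna characteristic} is
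\[
T(f)=\lim_{t\uparrow1}\int_\T\log^+|f(t\zeta)|\,dm(\zeta).
\]
It controls the growth of $f$ in the following well-known way.

\begin{lemma}\label{lem:harnack}
If $f$ vanishes to order at least $\ell$ at the origin and
$T(f)\leq2\ell\tau$, where $\tau>0$, then $|f(z)|\leq F_\tau(|z|)^\ell$ on
$\D$. Equality holds at some $z\neq0$ if and only if $f$ is a rotation of
$F_\tau^\ell$.
\end{lemma}
\begin{proof}
Let $H\geq0$ be the least harmonic majorant of $\log^+|f|$, so that
$H(0)=T(f)$. The subharmonic function $\log|f(z)/z^\ell|-H(z)$ is at most
$-\ell\log|z|$, hence at most $0$ by the maximum principle. By Harnack's
inequality,
\[
\log\left|\frac{f(z)}{z^\ell}\right|\leq H(z)
\leq2\ell\tau\,\frac{1+|z|}{1-|z|}.
\]
If both inequalities are equalities at some $z\neq0$, then the first is an
identity on $\D$, and $H(z)=2\ell\tau\rea\frac{1+\omega z}{1-\omega z}$ for
some $\omega\in\T$. So $f$ is a rotation of $F_\tau^\ell$. The converse is
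clear.
\end{proof}

Call $f$ {\sf tame} if it satisfies the hypotheses of Lemma
\ref{lem:identity} with $R=1$. If $f$ is meromorphic on $\D$ and $f(0)=0$,
then the dilation $f(tz)$ is tame for all but countably many $t\in(0,1)$.
Indeed, $f$ has countably many zeros and poles, and $|f(t)|=1$ only at zeros
of the meromorphic function $f(z)\overline{f(\bar z)}-1$, which equals $-1$
at the origin. As $t\uparrow1$, the quantities $p(R)$ and $A(M)$ of the
dilation increase to those of $f$, and for analytic $f$ so does the
characteristic. Hence it is enough to prove our upper bounds for tame
functions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that
\begin{equation}\label{eq:claim}
p(R)<1\quad\Longrightarrow\quad T(f/R)\leq2.
\end{equation}
We may assume that $R=1$ and that $f$ is tame, so that
$T(f)=\int_Eh\,dm$. In \eqref{eq:identity}, one of the zeros is the origin
and $P_0=1$. Also $h\leq0$ on $E^c$, and $|\xi-\zeta|\leq2$. Therefore
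\[
m(E)+m(E^c)=1>p(1)\geq m(E)+\frac{T(f)}2\,m(E^c).
\]
This forces $m(E^c)>0$ and $T(f)<2$, and \eqref{eq:claim} follows.

Now let $A(M)<\pi M^2$ and choose $R<M$ with $p(R)<1$. By \eqref{eq:claim}
and Lemma \ref{lem:harnack}, $|f(z)|\leq RF(|z|)$. This proves
\eqref{eq:growth}.

For sharpness, write $F(z)=z/S(z)$, where
$S(z)=\exp\big(-2\frac{1+z}{1-z}\big)$ satisfies $|S|<1$ on $\D$. If
$|w|<t<1$, then $z-wS(z)$ has exactly one zero in $t\D$, by Rouch\'e's
theorem. So $F$ takes each value of $\D$ exactly once, and $A(1)=\pi$ for
$F$. Next, for $0<y<1$,
\begin{equation}\label{eq:negative}
\log\left|F\left(-\frac{1-y}{1+y}\right)\right|=2y-\log\frac{1+y}{1-y}<0.
\end{equation}
Thus the open set $\{|F|<1\}$ contains the segment $(-1,0)$, and for each
$t<1$ its part outside $t\D$ has positive area. Consequently $F(tz)$
satisfies $A(1)<\pi$. As $t\uparrow1$ these functions tend to $F$, so they
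and their rotations show that \eqref{eq:growth} cannot be improved at any
point. Finally, $F(tz)=1$ at $z=r_0/t$, so $r_0$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extremal}]
For $t<1$ the open set $\Omega(M)\setminus t\overline{\D}$ is non-empty, so
the dilation $f(tz)$ satisfies $A(M)<\pi M^2$. By \eqref{eq:claim}, the
characteristic of $f(tz)/R$ is at most $2$ for some $R<M$, hence also for
$R=M$. Letting $t\uparrow1$ gives $T(f/M)\leq2$, and Lemma
\ref{lem:harnack} applies. We saw above that $MF$ satisfies the hypotheses.
\end{proof}

\section{A refinement using a single circle}\label{sec:circle}
To reach the other values of $p(R)$, we keep the kernel $|\xi-\zeta|^{-2}$
instead of replacing it by its minimum. For $\sigma\geq0$ let
\[
\Psi(\sigma)=\int_\T\min\left(1,\frac{4\sigma}{|1-\zeta|^2}\right)dm(\zeta).
\]
This function is strictly increasing on $[0,1]$ and equals $1$ on
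$[1,\infty)$. Since $|1-e^{i\theta}|^2=4\sin^2(\theta/2)$, for
$\tau=\sin^2(\beta/2)$ we have
\begin{equation}\label{eq:psi}
\Psi(\tau)=\frac\beta\pi+\frac1\pi\int_\beta^\pi
\frac{\tau\,d\theta}{\sin^2(\theta/2)}=\frac{\beta+\sin\beta}\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Take $R=1$. By Lemma \ref{lem:harnack}, the bound and the case of equality
follow once we show that $T(f)\leq2\ell\tau$. For this we may assume that
$f$ is tame and that $T(f)=2\ell\sigma>0$. Then $d\nu=h^+dm/T(f)$ is a
probability measure. Keep only $\ell$ zeros at the origin in
\eqref{eq:identity}, and use $h\leq0$ on $E^c$. This gives
\[
p(1)\geq\ell\int_\T\left(m(E)+\int_{E^c}
\frac{4\sigma}{|\xi-\zeta|^2}\,dm(\zeta)\right)d\nu(\xi)
\geq\ell\,\Psi(\sigma).
\]
By hypothesis $p(1)\leq\ell\,\Psi(\tau)$, so $\sigma\leq\tau$, as required.

It remains to check that $F_\tau^\ell$ satisfies the hypothesis. If a
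function as in Lemma \ref{lem:identity} has no poles and exactly one zero,
then $\rea(\zeta f'/f)$ has mean $1$ on $\T$, and \eqref{eq:cartan} becomes
\begin{equation}\label{eq:onezero}
1-p(R)=\int_{\{|f|\leq R\}\cap\T}
\rea\frac{\zeta f'(\zeta)}{f(\zeta)}\,dm(\zeta).
\end{equation}
Apply this with $R=1$ to the tame dilations of $F_\tau$. The inequality
$|F_\tau(t\zeta)|\leq1$ means that
\[
|1-t\zeta|^2\geq\frac{2\tau(1-t^2)}{\log(1/t)},
\]
and the right side tends to $4\tau$ as $t\uparrow1$. Also
$zF_\tau'/F_\tau=1+4\tau z/(1-z)^2$. By bounded convergence, $F_\tau$ has
\[
1-p(1)=\frac1\pi\int_\beta^\pi
\left(1-\frac{\tau}{\sin^2(\theta/2)}\right)d\theta=1-\Psi(\tau).
\]
Raising a function to the power $\ell$ multiplies $p(1)$ by $\ell$, and the
proof is complete.
\end{proof}

\section{An extension to functions with multiple poles}\label{sec:poles}
Here we use the second sum in \eqref{eq:identity}. Note that
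\begin{equation}\label{eq:gk}
G_k(z)=z\left(\frac{k+x}{k-x}\right)^k,\qquad\mbox{where }x=\frac{1+z}{1-z}.
\end{equation}
For $0<x<k$, the quantity
\begin{equation}\label{eq:series}
k\log\frac{k+x}{k-x}=2x+\frac{2x^3}{3k^2}+\frac{2x^5}{5k^4}+\cdots
\end{equation}
increases with $x$, and it decreases strictly to $2x$ as $k$ increases.
Hence $r_k$ is well defined and $r_k\uparrow r_0$. For $k=2$ the equation
$r(3-r)^2=(1-3r)^2$ factors as $(r-1)(r^2-14r+1)=0$, so $r_2=7-4\sqrt3$.

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Choose $R<M$ with $p(R)<1$. It suffices to show that $|f(z)|\leq RG_k(|z|)$
for $0<|z|<\frac{k-1}{k+1}$. Again we may assume that $R=1$ and that $f$ is
tame. With the notation of Lemma \ref{lem:identity}, put
\[
c=\int_Eh\,dm,\qquad s_j=\min_\T P_{b_j}=\frac{1-|b_j|}{1+|b_j|},\qquad
\sigma=\frac c2+\sum_js_j.
\]
Then \eqref{eq:identity} gives $1>p(1)\geq m(E)+\sigma\,m(E^c)$, so
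$\sigma<1$. Every pole is listed at least $k$ times. Hence $s_j<1/k$, that
is, $|b_j|>\frac{k-1}{k+1}$.

Fix $z$ with $0<|z|<\frac{k-1}{k+1}$, let $x=\frac{1+|z|}{1-|z|}<k$, and let
$L(s)=\log\frac{1+sx}{1-sx}$. In \eqref{eq:pj} we have $U(z)\leq cx$ and
\[
\log\left|\frac{1-\bar b_jz}{z-b_j}\right|
\leq\log\frac{1-|b_j||z|}{|b_j|-|z|}=L(s_j).
\]
The ratio $L(s)/s$ increases on $(0,1/k]$ and tends to $2x$ as $s\to0$.
Discarding from \eqref{eq:pj} all zeros except one at the origin, we find
\[
\log\left|\frac{f(z)}z\right|\leq cx+\sum_jL(s_j)
\leq\sigma\,kL(1/k)\leq k\log\frac{k+x}{k-x}.
\]
By \eqref{eq:gk}, this is the desired bound.

For sharpness, write $G_k=z/S$. By \eqref{eq:gk}, $S$ is analytic on $\D$,
with $|S|<1$ and $S(0)\neq0$. By Rouch\'e's theorem, as in Section
\ref{sec:main}, $G_k$ takes each value of $\D$ exactly once. In place of
\eqref{eq:negative} we have, by \eqref{eq:series},
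\[
\log\left|G_k\left(-\frac{1-y}{1+y}\right)\right|
=k\log\frac{k+y}{k-y}-\log\frac{1+y}{1-y}<0,\qquad0<y<1.
\]
Hence $G_k(tz)$ satisfies $A(1)<\pi$ for $t<1$. Its only possible pole in
$\D$ has multiplicity $k$, and it takes the value $1$ at $r_k/t$.
\end{proof}

\section{An estimate using the missing area}\label{sec:deficit}
Fix $0<\delta<1$, and put $\tau=1-\delta$ and
$\varphi(\zeta)=1-4\tau/|1-\zeta|^2$ on $\T\setminus\{1\}$. We will be led
to maximize $\int_\T v\varphi\,dm-\frac12\cE(v,v)$ over $v\geq0$. This is an
obstacle problem, and the next lemma solves it by a square-root formula of
the kind customary for equilibrium problems on an arc.

\begin{lemma}\label{lem:obstacle}
There is an analytic function $V$ on $\D$, with $V'$ continuous on
$\overline{\D}$, whose real part $u$ has the following properties on $\T$:
\begin{enumerate}
\item $0\leq u\leq2\log(1/\tau)$, and $u(\zeta)=0$ when
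$|1-\zeta|\leq2\tau$;
\item $\partial_ru\geq\varphi$, with equality when $|1-\zeta|\geq2\tau$;
\item $\int_\T u\,dm=2\log(1/\tau)-2\delta$, and
$\cE(u,u)=\int_\T u\varphi\,dm=2J(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\kappa(z)=4z/(1-z)^2$ maps $\D$ onto
$\C\setminus(-\infty,-1]$. Using principal square roots, put
\[
q=1+\tau\kappa-\sqrt{1+\kappa}\,\sqrt{1+\tau^2\kappa}.
\]
Then $q$ is analytic on $\D$ and $q(0)=0$. As $\kappa\to\infty$, the product
of the roots is $\tau\kappa+(\tau+1/\tau)/2+O(1/\kappa)$, so $q$ extends
continuously to $\overline{\D}$. Define $V$ by $zV'(z)=q(z)$ and $V(1)=0$.
Then $u(\bar z)=u(z)$, and on $\T$ we have $\partial_ru=\rea q$ and
$\partial_\theta u=-\ima q$.

Let $\zeta=e^{i\theta}$ with $0<\theta\leq\pi$, and let
$s=|1-\zeta|/2=\sin(\theta/2)$. The value $\kappa(\zeta)=-1/s^2$ is a limit
of values in the upper half-plane, so $\sqrt{1+\kappa}=i\cot(\theta/2)$ and
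\[
q(\zeta)=\begin{cases}
\varphi(\zeta)+\cot(\theta/2)\sqrt{\tau^2/s^2-1},& s\leq\tau,\\
\varphi(\zeta)-i\cot(\theta/2)\sqrt{1-\tau^2/s^2},& s\geq\tau.
\end{cases}
\]
This proves (2), and shows that $u(\zeta)=0$ for $s\leq\tau$. For
$s\geq\tau$, since $\cot(\theta/2)\,d\theta=2\,ds/s$, we get
\[
u(\zeta)=2\int_\tau^s\sqrt{1-\frac{\tau^2}{x^2}}\,\frac{dx}x
=2\int_\tau^1\sqrt{\Big(1-\frac{y^2}{s^2}\Big)^+}\,\frac{dy}y,
\]
by the substitution $y=\tau s/x$. The last expression is valid for
$s\leq\tau$ as well, and (1) follows.

In the variable $x=\cot(\theta/2)$ we have $s^{-2}=1+x^2$ and
$dm=dx/(\pi(1+x^2))$. The square root in the last integral is
$y\sqrt{(a^2-x^2)^+}$, where $a^2=y^{-2}-1$. From
\[
\frac1\pi\int_{-a}^a\frac{\sqrt{a^2-x^2}}{1+x^2}\,dx=\sqrt{1+a^2}-1,
\qquad\frac1\pi\int_{-a}^a\sqrt{a^2-x^2}\,dx=\frac{a^2}2,
\]
we obtain
\[
\int_\T u\,dm=2\int_\tau^1\frac{1-y}y\,dy=2\log\frac1\tau-2\delta,\qquad
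\int_\T\frac u{s^2}\,dm=\int_\tau^1\frac{1-y^2}{y^2}\,dy=\frac{\delta^2}\tau.
\]
Since $\varphi=1-\tau/s^2$, it follows that
$\int_\T u\varphi\,dm=2J(\delta)$. By \eqref{eq:douglas}, (1) and (2), this
integral equals $\cE(u,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
Take $M=1$, and first let $J(\delta)=\epsilon$. By Lemma \ref{lem:harnack},
the growth bound follows if we show that $T(f)\leq2\tau$ for tame $f$.
Suppose instead that $T(f)>2\tau$. On $\T$ write $h=\log|f|=h^+-h^-$, and
put
\[
v=(1-|f|^2)^+=1-e^{-2h^-},\qquad d\nu=h^+dm/T(f).
\]
The functions $v$, $h^+$ and $h^-$ are Lipschitz. Multiply
\eqref{eq:identity} by $2R$ and integrate over $0<R<1$; at most one value of
$R$ is excluded by the lemma. All integrands are non-negative, and
$\int_0^11_{\{|f|>R\}}\,2R\,dR=1-v$. Hence
\[
1-\epsilon\geq\frac{A(1)}\pi\geq\int_\T(1-v)\,dm+\cE(v,h^-)-\cE(v,h^+).
\]
Since $v$ is an increasing function of $h^-$ with Lipschitz constant $2$, we
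have $\cE(v,h^-)\geq\frac12\cE(v,v)$. Since $vh^+=0$,
\[
-\cE(v,h^+)=2T(f)\int_\T\int_\T\frac{v(\zeta)}{|\zeta-\xi|^2}
\,dm(\zeta)\,d\nu(\xi).
\]
This double integral is finite. It is also positive, because $\epsilon>0$
rules out $v\equiv0$. As $2T(f)>4\tau$, we conclude that
\begin{equation}\label{eq:strict}
\epsilon<\int_\T\int_\T v(\zeta)\varphi(\bar\xi\zeta)\,dm(\zeta)\,d\nu(\xi)
-\frac12\cE(v,v).
\end{equation}
On the other hand, let $u_\xi(z)=u(\bar\xi z)$. By Lemma
\ref{lem:obstacle} and \eqref{eq:douglas}, for every $\xi\in\T$,
\[
\int_\T v(\zeta)\varphi(\bar\xi\zeta)\,dm(\zeta)
\leq\int_\T v\,\partial_ru_\xi\,dm=\cE(v,u_\xi)
\leq\frac12\cE(v,v)+J(\delta).
\]
So \eqref{eq:strict} gives $\epsilon<J(\delta)$, a contradiction. This
proves the first assertion.

Let $\rho(\tau)\in(0,1)$ be the root of $F_\tau(\rho)=1$. It is a smooth
function of $\tau$, and implicit differentiation gives
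\begin{equation}\label{eq:rho}
\rho(1-\delta)=r_0+2r_0\,\frac{1-r_0}{1+r_0}\,\delta+O(\delta^2).
\end{equation}
We have shown that $r(\epsilon)\geq\rho(1-\delta)$ when
$J(\delta)=\epsilon$, and in that case
$\delta=(3\epsilon)^{1/3}+O(\epsilon^{2/3})$. This is the lower bound in
\eqref{eq:asymp}.

For the upper bound, let $\delta$ be small but otherwise arbitrary, and
consider
\[
f=F_\tau\,e^{-V/2}.
\]
Since $u$ is $C^1$ and vanishes on an arc around $1$, there is a constant
$C$ such that, for $z\in\D$ close enough to $1$,
\[
\log|f(z)|\geq(1-|z|)\left(\frac{2\tau}{|1-z|^2}-C\right)>0.
\]
Away from $1$, both $f$ and $zf'/f$ are continuous up to $\T$, where
$|f|^2=e^{-u}$ and $\rea(\zeta f'/f)=\varphi-\frac12\partial_ru$. Apply
\eqref{eq:onezero} to $f(tz)$, integrate against $2R\,dR$ over $(0,1)$, and
let $t\uparrow1$. By (1) and (2) of Lemma \ref{lem:obstacle},
\[
1-\frac{A(1)}\pi
=\int_\T(1-e^{-u})\Big(\varphi-\frac12\partial_ru\Big)\,dm
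=\frac12\int_\T(1-e^{-u})\,\varphi\,dm.
\]
Where $u>0$ we have $|\varphi|\leq\delta/\tau$. Also $\max u=O(\delta)$,
$u(0)=\int_\T u\,dm=O(\delta^2)$, and $|1-e^{-u}-u|\leq u^2/2$. Therefore
\[
1-\frac{A(1)}\pi=J(\delta)+O(\delta^4)=\frac{\delta^3}3+O(\delta^4).
\]
Given a small $\epsilon$, choose $\delta=(3\epsilon)^{1/3}+C_0\epsilon^{2/3}$
with $C_0$ a large absolute constant. Then $A(1)\leq(1-\epsilon)\pi$. By
Harnack's inequality $u(r)\leq u(0)\frac{1+r}{1-r}$, so
$|f(r)|\geq F_{\tau-u(0)/4}(r)$ for $0<r<1$. Hence
\[
r(\epsilon)\leq\rho\big(\tau-u(0)/4\big)=\rho(1-\delta)+O(\delta^2),
\]
and \eqref{eq:rho} completes the proof of \eqref{eq:asymp}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{carleson}
L.~Carleson, \emph{A representation formula for the Dirichlet integral},
Math. Z. \textbf{73} (1960), 190--196.

\bibitem{finch}
S.~Finch, \emph{Dirichlet integral}, online note, May 15, 2008.

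\bibitem{fi}
R.~L. Frank and P.~Ivanisvili, \emph{The sharp constant in the
Chang--Marshall inequality}, preprint (2026), arXiv:2610.15378.

\bibitem{lv}
O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane},
second ed., Springer-Verlag, 1973.

\bibitem{marshall}
D.~E. Marshall, \emph{A new proof of a sharp inequality concerning the
Dirichlet integral}, Ark. Mat. \textbf{27} (1989), 131--137.

\bibitem{pc}
P.~Poggi-Corradini, \emph{Mapping properties of analytic functions on the
disk}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2893--2898;
arXiv:math/0601080.

\bibitem{pcr}
P.~Poggi-Corradini and K.~Rajala, \emph{An egg-yolk principle and
exponential integrability for quasiregular mappings}, J. London Math. Soc.
(2) \textbf{76} (2007), 531--544; arXiv:math/0607319.

\bibitem{solynin}
A.~Yu. Solynin, \emph{Mapping properties of analytic functions on the unit
disk}, Proc. Amer. Math. Soc. \textbf{136} (2008), 577--585.

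\end{thebibliography}

\end{document}
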